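\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\epsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On complete families of genus three curves over bases of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct a Kodaira fibration with fibres of genus three, signature $8$ and base of genus $11$, and others with base of genus $14$ and Zariski dense monodromy. We deduce that the least genus of a Hodge generic complete curve in the coarse moduli space of genus three curves is zero.
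\end{abstract}

\section{Introduction}

A {\em Kodaira fibration} is a non-isotrivial family of smooth projective curves over a smooth projective curve. Such families exist as soon as the fibres have genus at least three, and it is a classical problem to find how small the genus of the base and the signature of the total space can be (cf. \cite{Catanese}). Ramified coverings give good answers when the fibres are large enough: there are examples with base of genus $2$ (\cite{Bryan-Donagi}), with signature $4$ (\cite{LLR}), and with fibres of genus four over a base of genus $9$ (\cite{GDH}, cf. \cite{GR}). For fibres of genus three, the explicit construction available is that of Zaal (\cite{Zaal}). Its base is a covering of degree $64$ of a curve of genus $9$, which has genus $513$ if it is connected.

Grushevsky and Ritzenthaler (\cite{GR}) have recently taken up the problem in the coarse moduli space $\M_3$. Among other examples, they find a complete curve of geometric genus $5$ which is {\em Hodge generic}, i.e., not contained in a proper special subvariety of the moduli space of abelian threefolds. As they point out, a curve in the coarse space need not carry a family.

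We obtain families over small bases by working with abelian threefolds over the projective line, and passing to curves only at the end:

\begin{theorem}\label{eleven}
There is a Kodaira fibration with fibres of genus $3$, base of genus $11$ and signature $8$.
\end{theorem}

The Jacobians of these fibres contain a fixed elliptic curve. At a small cost in the genus of the base, the monodromy can be made as large as possible:

\begin{theorem}\label{fourteen}
There is a Kodaira fibration with fibres of genus $3$, base of genus $14$ and signature $8$, whose monodromy group is Zariski dense in $\Sp_6$.
\end{theorem}

The second construction depends on three parameters, and its moduli map factors through a rational curve. This settles the question of the least genus of a Hodge generic complete curve in the coarse space:

\begin{corollary}\label{rational}
There are Hodge generic complete rational curves in $\M_3$. They can be chosen to sweep out a subvariety of dimension four.
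\end{corollary}

For Kodaira fibrations we do not determine the exact minima. If the fibres have genus three, the base has genus $b$ and the Hodge bundle has degree $\lambda\ge1$, the total space has $c_1^2=12\lambda+16(b-1)$, $c_2=8(b-1)$ and signature $4\lambda$. The Miyaoka-Yau inequality gives $b\ge3$. Thus theorem \ref{eleven} places the least base genus between $3$ and $11$, and shows that the least signature is $4$ or $8$. Signature $4$ occurs for differentiable bundles with fibres of genus three (\cite{EKKOS}); we do not know whether it occurs for holomorphic ones.

Some of the ingredients have been used before. Complete families of indecomposable abelian varieties with a fixed isogeny factor were constructed by Flapan (\cite{Flapan}). Quotients of hyperelliptic Jacobians of dimension three by maximal isotropic groups of two-torsion points are studied in \cite{Donagi-Livne} and \cite{Smith}, mainly for the groups generated by pairs of Weierstrass points; we need groups of the other kind. The link between quadratic twists of Jacobians and the modular form $\chi_{18}$ was proposed by Serre and established in \cite{LRZ}.

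The first part of the paper is algebraic. In section 2 we show how to pass from an abelian threefold over the line to a Kodaira fibration. Sections 3 and 4 contain the construction needed for theorem \ref{fourteen}, and its monodromy is computed in section 5. In the second part we use the Hilbert modular surface of $\Q(\sqrt5)$ to build the threefold needed for theorem \ref{eleven}. The proofs of the results above are completed in section 7.

$\,$

{\bf Notation and conventions:} All varieties are defined over $\CC$. The {\em degree} of an elliptic curve contained in a polarized abelian variety is the degree of the restriction of the polarization. A decomposable principally polarized abelian threefold contains an elliptic curve of degree one, and an indecomposable one is the Jacobian of a smooth curve (\cite{Oort-Ueno}). We denote by $\chi_{18}$ the product of the $36$ even Thetanullwerte in dimension three. It is a Siegel modular form of weight $18$, which vanishes at the Jacobian of a smooth curve exactly when the curve is hyperelliptic (\cite{Igusa}).

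\part{THE ALGEBRAIC CONSTRUCTION}

\section{From abelian threefolds to curves}

Let $Y$ be a smooth projective rational curve with function field $K$, and let $A$ be a principally polarized abelian threefold over $K$ with potentially good reduction everywhere. Take a finite covering $Y'\to Y$, of degree $N$, over which $A$ extends to an abelian scheme. For $y\in Y$ we denote by $A_y$ the fibre at any point above $y$, and by $m_y\in\Sp_6(\Z)$ the local monodromy of $A$ at $y$, which has finite order. We write $d(A)$ for the degree of the Hodge bundle on $Y'$, divided by $N$. This number does not depend on $Y'$, it is invariant under isogenies and twists, and it is zero if $A$ is isotrivial.

\begin{proposition}\label{criterion}
Suppose that $d(A)=1$ and that:
\begin{itemize}
\item[a)] every $A_y$ is indecomposable;
\item[b)] $m_y^2=1$ for every $y$, and $m_y=\pm1$ outside a set of $n$ points.
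\end{itemize}
Let $b$ be an integer with $2b+2\ge n+18$. Then there is a double covering $B\to Y$ of genus $b$ and a Kodaira fibration over $B$ of signature $8$, whose fibres above $y$ have Jacobian $A_y$. Its monodromy agrees up to sign with that of the pull-back of $A$.
\end{proposition}

\noindent {\bf Proof:} By {\it a}), the threefold $A$ is geometrically indecomposable, and hence geometrically a Jacobian. A theorem of Serre (\cite{Serre}) then gives a curve $X$ over $K$ whose Jacobian is a quadratic twist of $A$, possibly trivial. The local monodromy of $X$ at $y$ is $\pm m_y$, so that its square is $1$.

The stable limit $X_y$ of $X$ at $y$ has Jacobian $A_y$. It is therefore of compact type, and it is smooth by {\it a}). The local monodromy of $X$ is induced by an automorphism of $X_y$. Since a curve has stable reduction whenever its Jacobian has semistable reduction (\cite[theorem 2.4]{Deligne-Mumford}), the curve $X$ has good reduction at every point with trivial monodromy.

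We count the remaining points. If $m_y=\pm1$ and the monodromy of $X$ at $y$ is not trivial, then an automorphism of $X_y$ acts as $-1$ on homology. Thus $X_y$ is hyperelliptic and $\chi_{18}$ vanishes at $A_y$. Now $\chi_{18}$ defines a section of a line bundle of degree $18N$ on $Y'$. This section is not zero: otherwise the complete curve $Y'$ would map to the moduli space of smooth hyperelliptic curves, which is affine, and $A$ would be isotrivial. When $m_y=\pm1$, the period matrix of $A$ is a holomorphic function on a disc around $y$ in $Y$. Hence, if $\chi_{18}$ vanishes at $A_y$, its zeros above $y$ have total order at least $N$. There are at most $18$ such points $y$.

It follows that $X$ has at most $n+18$ points of bad reduction. Let $B\to Y$ be a double covering branched at $2b+2$ points including all of them. All the local monodromies of $X$ become trivial on $B$, so that $X$ extends to a smooth family over $B$. Its Hodge bundle has degree $2d(A)=2$. In particular the family is not isotrivial, and its signature is $8$. $\blacksquare$

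\section{A family of hyperelliptic curves}\label{family}

Fix $u_0,u_1,u_2,u_3\in\CC^\ast$ with different squares. Let $x$ be a variable, and put
$$
a=\sqrt{x},\qquad r_j=\sqrt{u_j^2-x},\qquad s_j=\frac{u_j-a}{r_j}=\frac{r_j}{u_j+a}.
$$
The field $M=\CC(a,r_0,\dots,r_3)$ is a Galois extension of $\CC(x)$ with group $(\Z/2\Z)^5$. We consider the following eight points on a projective line with coordinate $s$:
\begin{equation}\label{points}
p_0=s_0,\quad p_{0'}=-\frac1{s_0},\qquad\qquad p_j=s_j,\quad p_{j'}=\frac1{s_j}\quad (j=1,2,3).
\end{equation}
We denote by $\Omega=\{0,0',\dots,3,3'\}$ the set of labels, and by $\sigma$ the permutation of $\Omega$ exchanging every $j$ with $j'$.

Let $H$ be the group of order eight generated by the following automorphisms of $M$. Each of them acts on the points (\ref{points}) as a projective transformation combined with a permutation of the labels:
$$
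\begin{array}{lll}
\alpha:\ a\mapsto -a,\qquad & s\mapsto 1/s,\qquad & \mbox{trivial permutation};\\
\beta:\ r_j\mapsto -r_j\ \mbox{ for all } j,\qquad & s\mapsto -s, & \mbox{trivial permutation};\\
\gamma:\ r_0\mapsto -r_0, & s\mapsto 1/s, & \mbox{permutation } \sigma.
\end{array}
$$
The fixed field of $H$ is $K=\CC(x,r_1r_2,r_1r_3)$. It is the function field of a covering $Y$ of degree four of the $x$-line, with two double points above each of $u_1^2,u_2^2,u_3^2$ and no other ramification. Hence $Y$ is rational.

The second column defines a homomorphism $H\to\operatorname{PGL}_2(\CC)$, and thus a form of the $s$-line over $K$, which is isomorphic to $\PP^1_K$ by Tsen's theorem. On it the eight points form a $K$-rational divisor, and the Galois group permutes them through $\{1,\sigma\}$. We choose a hyperelliptic curve $P$ over $K$ branched at this divisor, and we call $J$ its Jacobian.

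\begin{proposition}\label{fibres}
The curve $P$ has the following properties:
\begin{itemize}
\item[a)] Its stable limit is smooth at all the points of $Y$ except seven. At each of these it is the union of a smooth curve of genus one and a smooth curve of genus two.
\item[b)] The local monodromies of $J$ satisfy $m_y^2=1$, and $m_y=\pm1$ outside the twelve points above $x=0,\infty,u_0^2$.
\item[c)] $d(J)=1$.
\end{itemize}
\end{proposition}

\noindent {\bf Proof:} The squares of the points (\ref{points}) are the images of the eight numbers $\pm u_j$ under $u\mapsto(u-a)/(u+a)$. Hence the points are different as long as $x\ne0,\infty$.

Near $x=0$ there are signs $\e_j$ such that, up to terms of order $a^2$,
$$
p_j=\e_j\Bigl(1-\frac a{u_j}\Bigr)\ \ (j\ge0),\qquad
p_{j'}=\e_j\Bigl(1+\frac a{u_j}\Bigr)\ \ (j\ge1),\qquad
p_{0'}=-\e_0\Bigl(1+\frac a{u_0}\Bigr).
$$
The four points of $Y$ above $x=0$ correspond to the four values of $(\e_1:\e_2:\e_3)$. At the point $y_0$ where the three signs agree, the eight points gather in groups of seven and one. After rescaling the coordinate they tend to
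\begin{equation}\label{y0}
\pm u_1^{-1},\quad \pm u_2^{-1},\quad \pm u_3^{-1},\quad u_0^{-1},\quad\infty,
\end{equation}
so that the limit of $P$ is smooth. At the other three points they gather in groups of five and three.

Near $x=\infty$ we have, up to terms of order $a^{-2}$ and with new signs $\e_j$,
$$
p_j=i\e_j\Bigl(1-\frac {u_j}a\Bigr)\ \ (j\ge0),\qquad
p_{j'}=-i\e_j\Bigl(1+\frac {u_j}a\Bigr)\ \ (j\ge1),\qquad
p_{0'}=i\e_0\Bigl(1+\frac {u_0}a\Bigr).
$$
Here the groups have five and three elements at all four points of $Y$. In every case, the members of a group have different first order terms. This proves {\it a}).

The extension $M/K$ is ramified only above $x=0,\infty,u_0^2$, with inertia groups generated by $\alpha$, $\alpha\beta$ and $\gamma$ respectively. At any other point the branch divisor of $P$ has good reduction, and $m_y=\pm1$. Above $x=0,\infty$, the monodromy has finite order by {\it a}), and it fixes the Weierstrass points. It is then trivial modulo $2$, which forces $m_y^2=1$. Above $x=u_0^2$ it is induced by an automorphism of the smooth limit which lifts $s\mapsto1/s$. The fixed points $s=\pm1$ are not branch points, so that both lifts are involutions. This proves {\it b}).

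Let $t$ be a local parameter of $Y$ at one of the seven points in {\it a}). Each of the two groups has diameter of order $t^{1/2}$. Hence the cross-ratio which vanishes as two points of one group separate from two points of the other has order $t$. The node of the stable pointed line thus has local equation $vw=t$, and the node of the double covering has equation $v'w'=t^{1/2}$. Each of the seven points contributes $1/2$ to the degree of the boundary class $\delta_1$. For families of stable hyperelliptic curves of genus three and compact type, the formula of Cornalba and Harris (\cite[proposition 4.7]{Cornalba-Harris}) reads $28\lambda=8\delta_1$. We find
$$
d(J)=\frac27\cdot\frac72=1.\qquad\blacksquare
$$

\section{Removing the decomposable fibres}\label{isogeny}

The threefold $J$ fails to satisfy the hypotheses of proposition \ref{criterion} only because seven of its fibres are products. We correct this by an isogeny.

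We identify $J[2]$ with the group of subsets of $\Omega$ of even cardinality, modulo complements. The Weil pairing is the parity of the intersection. Choose a bijection $\Omega\simeq\F_2^3$ under which $\sigma$ becomes the fixed point free involution
$$
(\xi_1,\xi_2,\xi_3)\longmapsto(\xi_1+1,\ \xi_2+\xi_3,\ \xi_3).
$$
Thus $\sigma$ is affine, but {\em it is not a translation}. The fourteen affine planes of $\F_2^3$ give the seven non-zero elements of a maximal isotropic subgroup $L\subset J[2]$. Since $\sigma$ is affine, $L$ is defined over $K$. We put
$$
A=J/L,
$$
with the principal polarization whose pull-back is twice that of $J$.

We need a count of parameters. Let $U\subset(\PP^1)^4$ be the set of $(s_0,\dots,s_3)$ for which the eight points (\ref{points}) are different.

\begin{lemma}\label{count}
Let $t\ne\sigma$ be a fixed point free involution of $\Omega$. The points of $U$ at which $t$ is induced by a projective transformation form a set of dimension at most two.
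\end{lemma}

\noindent {\bf Proof:} Let $\tau$ be the transformation, which is an involution. Write $\rho(s)=1/s$, and let $W$ be the set of the six points $p_j,p_{j'}$ with $j\ge1$.

Suppose first that $t$ exchanges $0$ and $0'$. Then $\tau$ preserves $W$, and $\tau\ne\rho$ because $t\ne\sigma$. For general $(s_1,s_2,s_3)$ the only non-trivial symmetry of $W$ is $\rho$, since the general bielliptic curve of genus two has reduced automorphism group of order two. Hence $(s_1,s_2,s_3)$ lies in a surface, and it determines $\tau$. The equation $\tau(s_0)=-1/s_0$ has finitely many solutions, unless $\tau(s)=-1/s$ identically. In that case $W$ is a union of orbits of the group $\{\pm s^{\pm1}\}$, and at most one of them has four elements. Then $W$ depends on at most one parameter, and $s_0$ on one more.

Suppose now that $q=\tau(p_0)$ and $q'=\tau(p_{0'})$ belong to $W$. The involution $\tau$ exchanges the other four points of $W$ in two prescribed pairs. Hence $(s_1,s_2,s_3)$ determines $\tau$, and also $s_0=\tau(q)$. It is enough to see that the relation
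\begin{equation}\label{relation}
\tau(q')=-1/\tau(q)
\end{equation}
does not hold for all $(s_1,s_2,s_3)$. Note that if the four points consist of two orbits of $\rho$, then $\rho$ preserves every partition of them in pairs, so that $\tau$ commutes with $\rho$.

If $q'=\rho(q)$, this gives $\tau(q')=1/\tau(q)$. Then (\ref{relation}) forces $\tau(q)\in\{0,\infty\}$, which fails for general $q$ because $\tau$ does not depend on $q$. Otherwise we may assume that $q=s_1$ and $q'=s_2$, so that the four points are $1/s_1,1/s_2,s_3,1/s_3$. At a general point of the divisor $s_2=1/s_1$ they are still different, and they form two orbits of $\rho$. There $\tau(q')=1/\tau(q)$, and $\tau(q)$ is one of the four points, hence different from $0$ and $\infty$. Again (\ref{relation}) fails. $\blacksquare$\\

\begin{proposition}\label{indecomposable}
For general $(u_0:u_1:u_2:u_3)\in\PP^3$, every fibre $A_y$ is indecomposable.
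\end{proposition}

\noindent {\bf Proof:} Suppose that $A_y$ contains an elliptic curve of degree one, and let $F\subset J_y$ be the elliptic curve above it. Comparing the polarizations we get $2\deg F=\sharp(F\cap L)$. There are two possibilities:
$$
\deg F=1,\ \ \sharp(F\cap L)=2;\qquad\qquad \deg F=2,\ \ F[2]\subset L.
$$

Let $y$ be one of the seven points where $J_y=E\times S$, with $S$ the Jacobian of a smooth curve of genus two. Then $\Omega$ is divided in a set of three labels and a set of five, whose even subsets form $E[2]$ and $S[2]$ respectively. We have $E[2]\cap L=0$, because planes have four points. We also have $\sharp(S[2]\cap L)=2$, because exactly one plane contains three given points, and the complement of a plane is a plane. Since $S$ contains no elliptic curve of degree one, an elliptic curve of degree at most two in $E\times S$ is equal to $E$ or contained in $S$. Both possibilities are thus excluded.

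At any other point $J_y$ is the Jacobian of a smooth curve $P_y$, so that $\deg F=2$ and $P_y$ is a double covering of $F$. In a suitable coordinate $z$, the curves $P_y$ and $F$ are $w^2=f(z^2)$ and $w^2=f(z)$, with $f$ of degree four. The map $z\mapsto-z$ divides $\Omega$ in four pairs, and the non-zero elements of $F[2]$ are the unions of two pairs. These unions are planes only if the four pairs have the same difference in $\F_2^3$. Therefore a non-trivial translation $t$ of $\Omega$ is induced by a projective transformation, and $t\ne\sigma$.

If $y$ does not lie above $x=0,\infty$, then $(s_0,\dots,s_3)$ belongs to one of the sets of lemma \ref{count}. Since
\begin{equation}\label{recover}
\frac{u_j}{a}=\frac{1+s_j^2}{1-s_j^2},
\end{equation}
the point $(u_0:\dots:u_3)$ lies in a fixed set of dimension at most two. It remains to consider $y=y_0$. Here an involution exchanges $u_0^{-1}$ with one of the other seven points in (\ref{y0}), and it permutes the remaining six. Given $u_1,u_2,u_3$, this leaves only finitely many values for $u_0$. $\blacksquare$

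\section{The monodromy group}

\begin{proposition}\label{monodromy}
For general $(u_0:\dots:u_3)$, the monodromy group of $J$ is Zariski dense in $\Sp_6$.
\end{proposition}

\noindent {\bf Proof:} Consider first the family $w^2=\prod_{\omega\in\Omega}(s-p_\omega)$ over $U^\circ=U\cap(\CC^\ast)^4$. At a general point of each divisor $s_0=\pm s_j^{\pm1}$, with $j\ge1$, exactly two branch points come together. The local monodromy is a non-trivial power of the transvection along a vanishing cycle, whose class modulo $2$ is the corresponding pair of labels. In this way we obtain all the pairs with one label in $\{0,0'\}$ and the other one outside.

These pairs are the edges of a connected graph on $\Omega$. Hence the twelve cycles span the rational homology, and they cannot be divided in two mutually orthogonal sets. The Lie algebra generated by the logarithms of the transvections is therefore irreducible. An irreducible Lie subalgebra of $\mathfrak{sp}_6$ generated by such elements is the whole of it (\cite[lemme 5.11]{Deligne}). Thus the monodromy over $U^\circ$ is Zariski dense, and the same is true over any dense open subset.

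The formula (\ref{recover}) defines a dominant rational map from $U^\circ$ to $\PP^3$, whose general fibre is an open subset of the curve with function field $M$. After shrinking, it is a topological fibre bundle with connected fibres. The monodromy group of a fibre is then a normal subgroup of a Zariski dense group. It is infinite, because $d(J)\ne0$. Its closure is a normal subgroup of $\Sp_6$ of positive dimension, and so it is $\Sp_6$. $\blacksquare$

\part{THE ANALYTIC CONSTRUCTION}

We now look for a threefold with $d(A)=1$ and fewer points of non-scalar monodromy. It will be obtained by gluing a fixed elliptic curve to a family of abelian surfaces with real multiplication.

Let $\OO$ be the ring of integers of $\Q(\sqrt5)$, with conjugation $\xi\mapsto\xi'$. Let $\Gamma\subset\operatorname{SL}_2(\OO)$ be the principal congruence subgroup of level $\sqrt5$, which acts freely on the product $\HH^2$ of two upper half planes. We denote by $G$ its extension by the involution $(z_1,z_2)\mapsto(z_2,z_1)$.

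\section{A line in the icosahedral plane}\label{icosahedral}

We use the following description of $G\backslash\HH^2$.

\begin{theorem}[Hirzebruch, \cite{Hirzebruch}]\label{plane}
Three symmetric modular forms of weight one for $\Gamma$, without common zeros, identify $G\backslash\HH^2$ with the complement of six points in $\PP^2$. The group $\operatorname{SL}_2(\OO)/\pm\Gamma$ acts on this plane as the group of rotations of an icosahedron, and the six points are the axes through its vertices. The double covering $\Gamma\backslash\HH^2\to G\backslash\HH^2$ is branched along Klein's irreducible invariant curve $C=0$, of degree $10$.
\end{theorem}

Take a rotation of order three, and write it as $(v_0,v_1,v_2)\mapsto(v_0,\zeta v_1,\zeta^2v_2)$ with $\zeta^3=1$. Let $Y$ be the line $v_0=0$.

\begin{lemma}\label{line}
The line $Y$ is contained in $G\backslash\HH^2$, and $C$ vanishes with odd multiplicity at no more than six of its points.
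\end{lemma}

\noindent {\bf Proof:} The rotation permutes the six points in two orbits of length three. If one of them were on $Y$, three axes through vertices of the icosahedron would be coplanar, and this is not the case.

The restriction of $C$ to $Y$ is a non-zero form of degree $10$, invariant under the rotation. It is therefore a combination of $v_1^8v_2^2$, $v_1^5v_2^5$ and $v_1^2v_2^8$, that is, the product of $(v_1v_2)^2$ and a sextic form. $\blacksquare$\\

Let $\Lambda=\OO^2$. For $z=(z_1,z_2)\in\HH^2$ we embed $\Lambda$ in $\CC^2$ by
$$
(\xi,\eta)\longmapsto(\xi z_1+\eta,\ \xi'z_2+\eta'),
$$
and we call $S_z$ the quotient. For $u=(\xi,\eta)$ and $v=(\mu,\nu)$ put $D(u,v)=\eta\mu-\xi\nu\in\OO$. If $(u_1,u_2)$ and $(v_1,v_2)$ are their images in $\CC^2$, the two conjugates of $D(u,v)$ are
\begin{equation}\label{conjugates}
\frac{\im(\overline u_1v_1)}{\im z_1},\qquad\frac{\im(\overline u_2v_2)}{\im z_2}.
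\end{equation}
Hence $\Tr D$ is a polarization of $S_z$. The dual lattice is $\Lambda^\vee=\frac1{\sqrt5}\Lambda$, so that the type is $(1,5)$.

\begin{lemma}\label{degree}
No surface $S_z$ contains an elliptic curve of degree one.
\end{lemma}

\noindent {\bf Proof:} The lattice of an elliptic curve in $S_z$ has a basis $u,v$ with $v=\tau u$ in $\CC^2$ and $\im\tau>0$. The degree is $\Tr D(u,v)$. By (\ref{conjugates}), the algebraic integer $D(u,v)$ is non-zero and has non-negative conjugates. Their product is then at least $1$, and their sum is at least $2$. $\blacksquare$\\

The action of $\Gamma$ lifts to the family of polarized surfaces $S_z$, and it is trivial on $\Lambda^\vee/\Lambda$. Exchanging the coordinates of $\CC^2$ gives an isomorphism $S_{(z_1,z_2)}\to S_{(z_2,z_1)}$. It acts on $\Lambda$ by conjugation, and hence on $\Lambda^\vee/\Lambda$ by $-1$. Using its negative, we lift the action of the whole group $G$ to an action which is trivial on $\Lambda^\vee/\Lambda$.

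Let $E$ be an elliptic curve with its polarization of degree $5$. Choose an anti-symplectic isomorphism $\varphi:\Lambda^\vee/\Lambda\to E[5]$. The threefolds
$$
A_z=(S_z\times E)/\operatorname{graph}(\varphi)
$$
are principally polarized, and they contain $S_z$ and $E$ with the given polarizations. The group $G$ acts on this family, trivially on $E$. We pass to the quotient outside $C=0$ and restrict to $Y$, obtaining a principally polarized threefold $A$ over $\CC(Y)$. It has potentially good reduction everywhere by lemma \ref{line}.

\begin{proposition}\label{glued}
For all elliptic curves $E$ outside a countable set, $A$ satisfies the hypotheses of proposition \ref{criterion} with $n=6$.
\end{proposition}

\noindent {\bf Proof:} The products of two of the forms in theorem \ref{plane} are $G$-invariant sections of the square of the determinant of the Hodge bundle, and they have no common zeros. This square is thus the pull-back of $\OO_{\PP^2}(2)$, and $d(A)=1$.

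Since $\Gamma$ acts freely, the stabilizers in $G$ have order at most two, so that $m_y^2=1$. If $C$ has even order at $y$, a disc around $y$ lifts to $\Gamma\backslash\HH^2$, and $m_y=1$. By lemma \ref{line}, this holds outside six points.

Only countably many elliptic curves occur in the surfaces $S_z$ with $z$ above $Y$. Indeed, a given sublattice of rank two of $\Lambda$ spans a complex line either on a discrete subset of a component of the preimage of $Y$, or on the whole component. In the second case we get an elliptic curve over a finite extension of $\CC(Y)$ with potentially good reduction everywhere, and its $j$-invariant is constant.

Take $E$ not isogenous to any of these curves. Then an elliptic curve in a fibre $A_z$ is either equal to $E$, which has degree $5$, or contained in $S_z$. By lemma \ref{degree} its degree is never one, and $A_z$ is indecomposable. $\blacksquare$

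\section{Proof of the main results}

\noindent {\bf Proof of theorem \ref{eleven}:} We apply proposition \ref{criterion} to the threefold of proposition \ref{glued}. Since $6+18=2\cdot11+2$, we can take $b=11$. $\blacksquare$\\

\noindent {\bf Proof of theorem \ref{fourteen}:} Let $A=J/L$ be the threefold of section \ref{isogeny}, with general parameters. It is isogenous to $J$ over $K$. Propositions \ref{fibres} and \ref{indecomposable} show that it satisfies the hypotheses of proposition \ref{criterion} with $n=12$, and we can take $b=14$. Up to signs and up to finite index, the monodromy group of the resulting fibration is conjugate over $\Q$ to that of $J$. It is Zariski dense by proposition \ref{monodromy}. $\blacksquare$\\

\noindent {\bf Proof of corollary \ref{rational}:} The moduli map of the last fibration factors through a non-constant morphism $Y\to\M_3$. Its image is a complete rational curve, and it is Hodge generic because the monodromy is Zariski dense.

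As the parameters vary, the configurations (\ref{points}) fill a dense subset of $U$. A general configuration determines the involution $s\mapsto1/s$. It also determines $s\mapsto-1/s$, which is the only involution commuting with the former and exchanging $p_0$ with $p_{0'}$. Hence it determines the coordinate $s$ up to finitely many choices. The Jacobians $J_y$ thus depend on four moduli, and so do the isogenous threefolds $A_y$. $\blacksquare$\\

\noindent {\bf Remark:} Pulling back to unramified coverings of the base, we see that for every $k\ge1$ there is a Kodaira fibration with fibres of genus three, signature $8k$ and base of genus $10k+1$.

\begin{thebibliography}{99}

\bibitem{Bryan-Donagi} J. Bryan, R. Donagi, {\em Surface bundles over surfaces of small genus}, Geom. Topol. 6 (2002), 59--67.

\bibitem{Catanese} F. Catanese, {\em Kodaira fibrations and beyond: methods for moduli theory}, Jpn. J. Math. 12 (2017), 91--174.

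\bibitem{Cornalba-Harris} M. Cornalba, J. Harris, {\em Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem{Deligne} P. Deligne, {\em La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{Deligne-Mumford} P. Deligne, D. Mumford, {\em The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem{Donagi-Livne} R. Donagi, R. Livn\'e, {\em The arithmetic-geometric mean and isogenies for curves of higher genus}, Ann. Scuola Norm. Sup. Pisa 28 (1999), 323--339.

\bibitem{EKKOS} H. Endo, M. Korkmaz, D. Kotschick, B. Ozbagci, A. Stipsicz, {\em Commutators, Lefschetz fibrations and the signatures of surface bundles}, Topology 41 (2002), 961--977.

\bibitem{Flapan} L. Flapan, {\em Complete families of indecomposable non-simple abelian varieties}, Math. Ann. 382 (2022).

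\bibitem{GDH} G. Gonz\'alez-D\'{\i}ez, W. J. Harvey, {\em On complete curves in moduli space I}, Math. Proc. Cambridge Philos. Soc. 110 (1991), 461--466.

\bibitem{GR} S. Grushevsky, C. Ritzenthaler, {\em A complete curve of genus 5 in the moduli space of curves of genus 3 and related questions}, arXiv:2607.13486.

\bibitem{Hirzebruch} F. Hirzebruch, {\em The ring of Hilbert modular forms for real quadratic fields of small discriminant}, in Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 287--323.

\bibitem{Igusa} J. Igusa, {\em Modular forms and projective invariants}, Amer. J. Math. 89 (1967), 817--855.

\bibitem{LRZ} G. Lachaud, C. Ritzenthaler, A. Zykin, {\em Jacobians among abelian threefolds: a formula of Klein and a question of Serre}, Math. Res. Lett. 17 (2010), 323--333.

\bibitem{LLR} J. A. Lee, M. L\"onne, S. Rollenske, {\em Double Kodaira fibrations with small signature}, Internat. J. Math. 31 (2020).

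\bibitem{Oort-Ueno} F. Oort, K. Ueno, {\em Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo 20 (1973), 377--381.

\bibitem{Serre} J.-P. Serre, appendix to K. Lauter, {\em Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields}, J. Algebraic Geom. 10 (2001), 19--36.

\bibitem{Smith} B. Smith, {\em Isogenies and the discrete logarithm problem in Jacobians of genus 3 hyperelliptic curves}, J. Cryptology 22 (2009), 505--529.

\bibitem{Zaal} C. Zaal, {\em Explicit complete curves in the moduli space of curves of genus three}, Geom. Dedicata 56 (1995), 185--196.

\end{thebibliography}

\end{document}
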